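\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\oP{\overline\Pi}
\def\oF{\overline F}
\def\oH{\overline H}
\def\eps{\varepsilon}

\begin{document}
\title[Maxima over random time intervals]{Maxima over random time intervals:
a criterion for the uniform single big jump principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the L\'evy processes and random walks that exceed a high level
by a single big jump, uniformly over all non-anticipating time horizons and
all non-decreasing adapted boundaries. The criterion is explicit in the L\'evy
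triplet, and nothing is assumed about drift or moments. For a finite negative
mean it reduces to strong subexponentiality, and the resulting asymptotics
have no remainder term. We obtain necessary and sufficient conditions of the
same kind for compound renewal processes with a linear component and finite
negative drift.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X$ be a process with $X_0=0$ and let $M_t=\sup_{s\le t}X_s$. This paper
concerns approximations to $\P\{M_\tau>x\}$ whose relative error vanishes as
$x\to\infty$, uniformly in the random time $\tau\in[0,\infty]$. Foss, Korshunov
and Palmowski \cite{FKP} gave sufficient conditions for such approximations, up
to an additive remainder, for L\'evy and compound renewal processes with finite
negative drift. We remove the remainders and find conditions that are both
necessary and sufficient. For L\'evy processes and random walks we also drop
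all assumptions on drift and moments. Our method is an exact inequality that
reduces the whole class of random times to one function, the mean passage time
of the reflected process.

We write $\oF(x)=F(x,\infty)$, and we assume throughout that the tails $\oF$,
$\oH$, $\oP$ never vanish. A distribution $F$ is \emph{long-tailed} if
$\oF(x+1)\sim\oF(x)$. It is \emph{strong subexponential}, $F\in\mathcal S^*$,
if $\int_0^\infty\oF(y)dy<\infty$ and
\[
\int_0^x\oF(x-y)\oF(y)dy\sim2\oF(x)\int_0^\infty\oF(y)dy .
\]
We use the following facts; see \cite{Kl} and \cite[Chapter 3]{FKZ}. If
$F\in\mathcal S^*$, then $F$ is long-tailed, every distribution with an
asymptotically proportional tail is in $\mathcal S^*$, and
$\overline{F*G}\sim\oF$ whenever $\overline G=o(\oF)$. For a L\'evy measure,
these notions refer to its normalised restriction to $(1,\infty)$. We write
$f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

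\begin{definition}\label{def:na}
A random time $\tau\in[0,\infty]$ is \emph{non-anticipating} if, for every $t$,
the conditional probability $\P\{\tau\le t\mid X\}$ is a function of
$(X_s)_{s\le t}$.
\end{definition}

Let $X$ be a \emph{L\'evy process} with L\'evy measure $\Pi$. Call a filtration
$(\mathcal F_t)$ \emph{admissible} if it satisfies the usual conditions, $X$ is
adapted, and the increments after time $t$ are independent of $\mathcal F_t$.
The non-anticipating times are exactly the stopping times of admissible
filtrations (Lemma \ref{l:times}), and they are the times of
\cite[Definition 1]{FKP}. The result of \cite{FKP} for L\'evy processes states
that if $\E X_1=-m<0$ and the law of $X_1$ is in $\mathcal S^*$, then for some
$\beta>0$, uniformly in $\tau$,
\begin{equation}\label{eq:FKP}
\P\{M_\tau>x\}=\frac{1+o(1)}{m}\,\E\int_x^{x+m\tau}\P\{X_1>y\}dy+O(e^{-\beta x}).
\end{equation}
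We treat random times as a special case of random boundaries.

\begin{definition}
A \emph{boundary above} $x>0$ is a non-decreasing right-continuous process $g$
with values in $[x,\infty]$, adapted to an admissible filtration. Its crossing
time and its record distance from $X$ are
\[
\theta=\inf\{t>0:X_t>g_{t-}\},\qquad D_t=\sup_{s\le t}(g_s-X_s).
\]
\end{definition}

Put $I_t=-\inf_{s\le t}X_s$. A stopping time $\tau$ corresponds to the boundary
that equals $x$ before $\tau$ and $\infty$ from $\tau$ on. For this boundary
$\{\theta<\infty\}=\{M_\tau>x\}$, and $D_t=x+I_t$ for $t<\tau$. Let
$W_t=X_t+I_t$ be the reflected process, and set
\[
\eta_y=\inf\{t:W_t>y\},\qquad L(y)=\E\eta_y,\qquad
\gamma(y)=\frac1{L(y)\oP(y)} .
\]
The functions $\oP$ and $1/L$ are taken to be $0$ at $\infty$. Our first result
is not asymptotic.

\begin{Theorem}\label{th:ineq}
For every L\'evy process and every boundary above $x>0$,
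\begin{equation}\label{eq:main}
\E\int_0^\theta\oP(D_t)dt\ \le\ \P\{\theta<\infty\}\ \le\
\E\int_0^\theta\frac{dt}{L(D_t)} .
\end{equation}
The left-hand side equals $\P\{\theta<\infty,\ \Delta X_\theta>D_{\theta-}\}$.
Over all boundaries above $x$, the supremum of the ratio of the middle term to
the left-hand side is $\sup_{y\ge x}\gamma(y)$. Moreover,
\begin{equation}\label{eq:sup}
\sup_{\tau:\,0<\E\tau<\infty}\frac{\P\{M_\tau>x\}}{\E\tau}=\frac1{L(x)},
\end{equation}
where $\tau$ ranges over stopping times. This supremum is approached by the
exit times from $[-\delta,x+\delta]$ as $\delta\downarrow0$.
\end{Theorem}

Thus $\gamma$ gives the exact worst-case error of the single big jump
approximation, and it remains to decide when $\gamma(y)\to1$. For $v\ge1$, let
$X^{(v)}$ be obtained from $X$ by deleting the jumps larger than $v$ and raising
the jumps below $-v$ to $-v$. If $b$ is the drift coefficient of $X$ for
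truncation to $[-1,1]$, then
\[
\mu(v):=\E X^{(v)}_1
=b+\int_{(1,v]}z\,\Pi(dz)-\int_{(-\infty,-1)}\min(|z|,v)\,\Pi(dz).
\]
Define
\[
V(v)=\frac{v}{v\oP(v)+|\mu(v)|},\qquad
\psi_y(u)=\min\Bigl\{1,\int_{(u+1,y]}V(z-u)\,\Pi(dz)\Bigr\},
\]
and consider the conditions
\begin{gather}
\mu(v)^+=o(v\oP(v))\quad\text{and}\quad V(v)\,\Pi(v,2v]\to0
\quad\text{as }v\to\infty,\tag{A}\label{A}\\
\int_{(y/2,y]}\psi_y(y-z)\,\Pi(dz)=o(\oP(y))\quad\text{as }y\to\infty.
\tag{B}\label{B}
\end{gather}
Informally, \eqref{A} prevents a climb by many small steps, and \eqref{B}
prevents a climb by two jumps. The following is our main result.

\begin{Theorem}\label{th:crit}
For every L\'evy process, the following statements are equivalent as
$x\to\infty$.
\begin{itemize}
\item[(a)] $\P\{\theta<\infty\}\sim\E\int_0^\theta\oP(D_t)dt$ uniformly for all
boundaries above $x$.
\item[(b)] $\P\{M_\tau>x\}\le(1+o(1))\oP(x)\E\tau$ uniformly for all
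non-anticipating $\tau$.
\item[(c)] $L(x)\sim1/\oP(x)$.
\item[(d)] Conditions \eqref{A} and \eqref{B} hold.
\end{itemize}
\end{Theorem}

The criterion is met by some processes that oscillate or drift to $+\infty$; see
Section \ref{sec:ex}. When $X$ drifts to $-\infty$, the time $\theta$ can be
removed from the approximation.

\begin{Theorem}\label{th:neg}
{\rm(i)} The relation $\P\{M_\tau>x\}\sim\E\int_0^\tau\oP(x+I_t)dt$ holds
uniformly for all non-anticipating $\tau$ if and only if $X_t\to-\infty$ a.s.\
and
\begin{equation}\label{B'}
\iint_{z,z'\le y,\ z+z'>y+1}V(z+z'-y)\,\Pi(dz)\Pi(dz')=o(\oP(y)).\tag{B$'$}
\end{equation}
In that case $\P\{\theta<\infty\}\sim\E\int_0^\infty\oP(D_t)dt$ uniformly for
all boundaries above $x$.

{\rm(ii)} Let $\E X_1=-m\in(-\infty,0)$. Then {\rm(a)--(d)} are equivalent to
$\Pi\in\mathcal S^*$. They are also equivalent to the relation
\begin{equation}\label{eq:levy}
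\P\{M_\tau>x\}\sim\frac1m\,\E\int_x^{x+m\tau}\oP(y)dy
\end{equation}
holding uniformly for all non-anticipating $\tau$. In that case
$\P\{\theta<\infty\}\sim\E\int_0^\infty\oP(g_t+mt)dt$ uniformly for all
boundaries above $x$.
\end{Theorem}

The law of $X_1$ is in $\mathcal S^*$ if and only if $\Pi$ is, and then
$\P\{X_1>y\}\sim\oP(y)$ \cite[Corollary 8]{K}. So \eqref{eq:levy} is
\eqref{eq:FKP} without its remainder.

Next let $S_n=\xi_1+\dots+\xi_n$ be a \emph{random walk} with increment
distribution $F$. A boundary is now a non-decreasing adapted sequence
$(g_n)_{n\ge0}$, and $\theta=\inf\{n\ge1:S_n>g_{n-1}\}$.

\begin{Theorem}\label{th:rw}
Theorems {\rm\ref{th:ineq}--\ref{th:neg}} hold for random walks, with $\Pi=F$
and $\mu(v)=\E\{\max(\xi_1,-v);\,\xi_1\le v\}$, and with each time integral
$\int_0^s\,dt$ replaced by the sum over $0\le n<s$.
\end{Theorem}

For a walk with finite negative mean and first descent time $\tau$, the relation
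$\P\{M_\tau>x\}\sim\oF(x)\E\tau$ is due to Heath, Resnick and Samorodnitsky
\cite{HRS} for regularly varying tails, and to Asmussen \cite{A} for
$F\in\mathcal S^*$. Foss and Zachary \cite{FZ} extended it to any fixed stopping
time and proved that, among long-tailed distributions, $\mathcal S^*$ is
necessary. Foss, Palmowski and Zachary \cite{FPZ} obtained uniformity over
stopping times and deterministic boundaries. So the finite-mean part of Theorem
\ref{th:rw} is essentially known, apart from the random boundaries.

For a walk with infinite mean that drifts to $-\infty$, Denisov \cite{D} found a
sufficient condition for the first descent time. A double integral like
\eqref{B'} occurs in his proof. In continuous time, Korshunov \cite{K} treated
horizons independent of the process, and Wu and Xu \cite{WX} study local
asymptotics for large excursions. We know of no earlier uniform result for
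infinite mean, and of no earlier criterion that covers all drifts.

Finally, let $X_t=\sum_{i\le N_t}Y_i+ct$ be a \emph{compound renewal process with
linear component}. The jumps $Y_i$ are i.i.d.\ with distribution $F$. The renewal
process $N$ is independent of them and has epochs $T_n$, which we regard as part
of the path of $X$. Both $Y_1$ and $T_1$ are integrable, and
$\E(cT_1+Y_1)=-a<0$. Put
\[
G_\tau(x)=\frac1a\,\E\int_x^{x+aN_\tau}\oF(y)dy .
\]

\begin{definition}\label{def:jb}
A random time $\tau$ is \emph{jump-blind} if, for every $n$,
$\P\{\tau<T_n\mid X\}$ is a function of $T_1,\dots,T_n,Y_1,\dots,Y_{n-1}$.
\end{definition}

These are the times of \cite[Definition 2]{FKP}. They include the
non-anticipating times, but they may also foresee the length of the current gap
between jumps.

\begin{Theorem}\label{th:crp}
{\rm(i)} The relation $\P\{M_\tau>x\}\sim G_\tau(x)$ holds uniformly for all
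non-anticipating $\tau$ if and only if
\begin{equation}\label{eq:crpcond}
F\in\mathcal S^*\quad\text{and}\quad\P\{cT_1>x\}=o(\oF(x)).
\end{equation}

{\rm(ii)} Under \eqref{eq:crpcond}, $\P\{M_\tau>x\}=(1+o(1))G_\tau(x)+o(\oF(x))$
uniformly for all jump-blind $\tau$.

{\rm(iii)} Let $c>0$ and, in place of \eqref{eq:crpcond}, let the law $H$ of
$cT_1+Y_1^+$ be in $\mathcal S^*$. Then
$\P\{M_{T_\nu}>x\}\sim a^{-1}\E\int_x^{x+a\nu}\oH(y)dy$ uniformly for all
stopping times $\nu\le\infty$ of the sequence $(T_n,Y_n)$.
\end{Theorem}

In \cite{FKP}, part (ii) is stated with the remainder $O(\P\{cT_1>x\})$, which
is absent when $c\le0$. Example \ref{ex:counter} shows that this is too strong
for jump-blind times. Our references are to the arXiv text of \cite{FKP}. We
have not been able to consult the corrigendum \cite{FKPc}, which may overlap
with that example. No result of \cite{FKP} is used in our proofs.

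Section \ref{sec:ex} discusses the two classes of random times and gives
examples. Theorem \ref{th:ineq} is proved in Section \ref{sec:ineq}, Theorem
\ref{th:crit} in Section \ref{sec:crit}, Theorems \ref{th:neg} and \ref{th:rw}
in Section \ref{sec:neg}, and Theorem \ref{th:crp} in Section \ref{sec:crp}.
Three lemmas are proved in the Appendix.

\section{Random times and the criterion -- discussion and examples}\label{sec:ex}

We first record what Definitions \ref{def:na} and \ref{def:jb} provide. Write
$A_n=T_n-T_{n-1}$, with $T_0=0$.

\begin{Lemma}\label{l:times}
{\rm(i)} For a L\'evy process or a random walk, $\tau$ is non-anticipating if
and only if it is a stopping time of some admissible filtration.

{\rm(ii)} If $\tau$ is jump-blind, then $(Y_k,A_{k+1})_{k>n}$ is independent of
\[
\mathcal G_n=\sigma\bigl(T_1,\dots,T_{n+1},\,Y_1,\dots,Y_n,\,N_\tau\wedge(n+1)\bigr).
\]

{\rm(iii)} A non-anticipating time $\tau$ for a compound renewal process is
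jump-blind. If $\P\{T_1>t_0\}>0$, there is a constant $p$ such that
$\P\{\tau>t_0\mid X\}=p$ on $\{T_1>t_0\}$ and $\P\{\tau\ge T_1\mid X\}\ge p$ on
$\{T_1\le t_0\}$.
\end{Lemma}

\begin{Example}\label{ex:counter}
The time $\tau=T_1\I\{T_1>t\}$ is jump-blind. If $c<0$ and $T_1$ is unbounded,
then
\[
\P\{M_\tau>x\}\le\P\{T_1>t\}\oF(x+|c|t),\qquad
G_\tau(x)\ge\P\{T_1>t\}\oF(x+a).
\]
For each $x$, the ratio $\P\{M_\tau>x\}/G_\tau(x)$ tends to $0$ as $t\to\infty$.
So Theorem \ref{th:crp}(ii) needs a remainder.

Now let $c>0$, $\P\{T_1>t\}=e^{-t}$ and $\oF(y)=y^{-2}$ for large $y$, and take
$t=x/(2c)$. Then $\P\{M_\tau>x\}\ge4e^{-t}x^{-2}$, while
$G_\tau(x)\le e^{-t}x^{-2}$ and $\P\{cT_1>x\}=e^{-2t}$. So the remainder cannot
be $O(\P\{cT_1>x\})$.
\end{Example}

\begin{Example}
Let $\oP$ be slowly varying. Then $\Pi(v,2v]=o(\oP(v))$ and
$\int_1^vz\,\Pi(dz)=o(v\oP(v))$. Since $V\le1/\oP$ and $\psi_y\le1$, both
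\eqref{A} and \eqref{B} hold, whatever the drift and the negative jumps are.
\end{Example}

\begin{Example}
Let $\oP$ be regularly varying with a negative index. Then \eqref{A} says that
$\mu(v)/(v\oP(v))\to-\infty$. For walks, this is the condition of Kesten and
Maller \cite{KM} for divergence to $-\infty$ in probability.

Here \eqref{A} implies \eqref{B}. Indeed, by Lemma \ref{l:exit} below,
$\psi_y(y-z)=O(V(y)\oP(\delta y))=o(1)$ for $z\le(1-\delta)y$, and the remaining
$z$ contribute at most $\Pi((1-\delta)y,y]$. For instance, let $X$ have zero
mean, no negative jumps, and $\oP(v)\sim1/(v\log^2v)$. Then
$\mu(v)\sim-1/\log v$, so this oscillating process satisfies (a)--(d).
\end{Example}

\section{Proof of Theorem \ref{th:ineq} on the exact inequality}\label{sec:ineq}

Let $J_y=\inf\{t:\Delta X_t>y\}$ and $\sigma_v=\inf\{t:X_t<-v\}$. Since
$\eta_y\le J_y$, we have $0<L(y)\le1/\oP(y)$. The function $L$ is non-decreasing,
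right-continuous and unbounded. The next lemma is a form of the restarting
argument that Lorden \cite{L} used for the CUSUM procedure.

\begin{Lemma}\label{l:restart}
For $y>0$ and every stopping time $\tau$,
\begin{align}
\P\{\eta_y\le\tau\}&\le\E(\tau\wedge\eta_y)/L(y),\label{eq:lorden}\\
\P\{\eta_y\le\tau,\ \eta_y<J_y\}&\le(\gamma(y)-1)\oP(y)\,\E(\tau\wedge\eta_y).
\label{eq:bad}
\end{align}
For $\tau=\infty$, \eqref{eq:bad} is an equality.
\end{Lemma}

\begin{proof}
On $\{\tau<\eta_y\}$, the time $\eta_y-\tau$ is at most the analogue of $\eta_y$
for the process $X_{\tau+\cdot}-X_\tau$. Hence
$L(y)\le\E(\tau\wedge\eta_y)+L(y)\P\{\tau<\eta_y\}$, which is \eqref{eq:lorden}.
By the compensation formula,
$\P\{\eta_y=J_y\le\tau\}=\oP(y)\E(\tau\wedge\eta_y)$. Subtracting this gives
\eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ineq}]
A jump $\Delta X_t>D_{t-}$ forces $X_t>g_{t-}$. So the only such jump in
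$(0,\theta]$ can be at $\theta$, and the compensation formula gives
\[
\P\{\theta<\infty,\ \Delta X_\theta>D_{\theta-}\}=\E\int_0^\theta\oP(D_t)dt .
\]
This proves the lower bound.

For the upper bound we split time according to the value of $D_t$. This idea is
suggested by the prevailing charge in Weber's proof of the Gittins index theorem
\cite{W}. Fix $\delta>0$ and put
\[
y_0=x,\qquad y_{k+1}=\min\{y:L(y)\ge(1+\delta)L(y_k)\},\qquad
\alpha_k=\inf\{t:D_t\ge y_k\}.
\]
Then $y_k\uparrow\infty$ and $\alpha_0=0$. We claim that
$g_{\alpha_k}-X_{\alpha_k}\ge y_k$ a.s.\ on $\{\alpha_k<\infty\}$. The times
$\inf\{t:g_t-X_t>y_k-1/j\}$ increase in $j$ to some $\alpha'\le\alpha_k$. Since
$X$ is quasi-left-continuous and $g$ is non-decreasing,
$g_{\alpha'}-X_{\alpha'}\ge y_k$. Hence $\alpha'=\alpha_k$, and the claim
follows.

If $X_t>g_{t-}$, then $D_{t-}<\infty$, so $t\in(\alpha_k,\alpha_{k+1}]$ for some
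$k$. By the claim, $X_t-X_{\alpha_k}>y_k$. On $\{\theta<\infty\}$, take the least
$k$ for which such a $t$ exists. Then $\alpha_k\le\theta\le\alpha_{k+1}$, and the
analogue of $\eta_{y_k}$ for the process started at $\alpha_k$ is at most
$\theta\wedge\alpha_{k+1}-\alpha_k$. Applying \eqref{eq:lorden} to that process,
\[
\P\{\theta<\infty\}\le\sum_{k\ge0}
\frac{\E\{\theta\wedge\alpha_{k+1}-\alpha_k;\ \alpha_k<\theta\}}{L(y_k)}
\le(1+\delta)\,\E\int_0^\theta\frac{dt}{L(D_t)},
\]
because $D_t<y_{k+1}$ for $t<\alpha_{k+1}$. Letting $\delta\downarrow0$ proves
\eqref{eq:main}.

The inequality ``$\le$'' in \eqref{eq:sup} follows from \eqref{eq:lorden}. For
the converse, let $\tau$ be the exit time from $[-\delta,x+\delta]$. Repeat this
exit, each time from the current position, until it first occurs at the top.
Each exit at the bottom leaves $W$ at $0$, so $W\le x+2\delta$ before the end of
the last round. By Wald's identity,
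\[
L(x+2\delta)\ge\E\tau/\P\{X_\tau>0\}\ge\E\tau/\P\{M_\tau>x\}.
\]
Let $\delta\downarrow0$ to obtain \eqref{eq:sup}.

Finally, by \eqref{eq:main} the ratio in the theorem is at most
$\sup_{y\ge x}\gamma(y)$. For the boundary given by a level $y\ge x$ and a
stopping time $\tau$, the ratio is at least $\P\{M_\tau>y\}/(\oP(y)\E\tau)$. So
the reverse inequality follows from \eqref{eq:sup}.
\end{proof}

\section{Proof of Theorem \ref{th:crit} for a general L\'evy process}\label{sec:crit}

By Theorem \ref{th:ineq}, each of (a), (b), (c) says that $\gamma(y)\to1$. We
prove that (d) is necessary for this in Proposition \ref{p:nec}, and sufficient
in Proposition \ref{p:suf}. Define
\[
\rho_u=\inf\{t:|X_t|>u\},\qquad R(u)=\E\rho_u,\qquad
\kappa(u,v)=\P\{X_{\rho_u}>0,\ \Delta X_{\rho_u}\le v\}.
\]
A jump larger than $2u$ forces an exit at the top, so by compensation
\begin{equation}\label{eq:exitjump}
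\P\{\Delta X_{\rho_u}\in B\}=R(u)\Pi(B)\quad\text{for Borel }B\subseteq(2u,\infty).
\end{equation}
The following lemma is in the spirit of Pruitt \cite{P} and of \cite{KM}. It is
proved in the Appendix.

\begin{Lemma}\label{l:exit}
There is an absolute constant $C$ with $R(2u)\le CR(u)$ for all $u>0$.
Condition \eqref{A} is equivalent to
\begin{equation}\label{K}
\kappa(u,Ku)\to0\quad\text{as }u\to\infty,\quad\text{for every }K\ge2,
\end{equation}
and it implies that $V\asymp R$ on $[1,\infty)$.
\end{Lemma}

\begin{Proposition}\label{p:nec}
If $\gamma(y)\to1$, then \eqref{A} and \eqref{B} hold.
\end{Proposition}

\begin{proof}
Let $y=Ku$ and let $n>K$ be an integer. If $n$ successive exits from
$u$-neighbourhoods all occur at the top and without a jump larger than $y$, then
$\eta_y<J_y$. So $\kappa(u,y)^n\le1-1/\gamma(y)$ by Lemma \ref{l:restart}. This
gives \eqref{K}, hence \eqref{A} and $V\asymp R$.

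Now fix $u\in[0,y/2)$ and put $X^*_t=\sup_{s\le t}|X_s|$. Call a jump at time $t$
\emph{useful} if
\[
u+\max(1,2X^*_{t-})<\Delta X_t\le y .
\]
Let $\zeta$ be the time of the first useful jump. If $\zeta<\infty$, then
$X_\zeta>u$, $\zeta\le\rho_{y/2}$ and $\zeta<J_y$.

Put $q=\int_{(u+1,y]}R(z-u)\Pi(dz)$. By compensation, the expected number of
useful jumps is at least $\int_{(u+1,y]}R((z-u)/4)\Pi(dz)\ge c_1q$, where
$c_1>0$ is absolute. Given $\mathcal F_\zeta$, the expected number of later
useful jumps is at most $q$. This is because $2X^*_t<z-u$ requires $X$ to stay
within $z-u$ of $X_\zeta$ on $[\zeta,t]$. Hence
$c_1q\le(1+q)\P\{\zeta<\infty\}$, and so
\[
\P\{\zeta<\infty\}\ge c_2\psi_y(u),
\]
with $c_2>0$ independent of $u$ and $y$.

Let $\tau$ be the first time after $J_{y/2}$ at which $X$ is more than $y/2$ away
from $X_{J_{y/2}}$. By \eqref{eq:exitjump} and Lemma \ref{l:exit},
\[
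\E\tau=1/\oP(y/2)+R(y/2)\le(1+C)/\oP(y/2).
\]
Suppose that the jump at $J_{y/2}$ has size $z\le y$, and that the process
started there makes a useful jump for $u=y-z$. Then $\eta_y\le\tau$ and
$\eta_y<J_y$. The size of the jump at $J_{y/2}$ has distribution
$\Pi(dz)/\oP(y/2)$ on $(y/2,\infty)$, so \eqref{eq:bad} gives
\[
c_2\int_{(y/2,y]}\psi_y(y-z)\Pi(dz)\le(1+C)(\gamma(y)-1)\oP(y).
\]
This proves \eqref{B}.
\end{proof}

\begin{Proposition}\label{p:suf}
If \eqref{A} and \eqref{B} hold, then $\gamma(y)\to1$.
\end{Proposition}

\begin{proof}
Fix $\eps\in(0,1/50)$. By \eqref{A} and Lemma \ref{l:exit}, there is $u_0\ge1$
such that
\[
\kappa(u,2u)\le\eps\quad\text{and}\quad
\int_{(u/2,10u]}R\,d\Pi\le\eps/2\quad\text{for all }u\ge u_0 .
\]
Below, $y\to\infty$ with $\eps$ fixed.

\emph{Step 1: choice of a scale.} Let $h=h(y)$ be the least $u\ge u_0$ with
$\int_{(u,y]}R\,d\Pi\le\eps$. We claim that, for large $y$,
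\begin{equation}\label{eq:h}
y\ge10h\quad\text{and}\quad\Pi(y-5h,y]=o(\oP(y)).
\end{equation}
If $h>u_0$, then $\int_{(h/2,y]}R\,d\Pi>\eps$, and so
$\int_{(10h,y]}R\,d\Pi>\eps/2$. In particular $y>10h$. For $u\le5h$ and $z>10h$
we have $z-u\ge z/2$, so $V(z-u)$ is at least a constant multiple of $R(z)$.
Thus $\psi_y$ is bounded below on $[0,5h]$ by a positive constant that does not
depend on $y$. If $h=u_0$, the same is true for large $y$, because
$\inf_{v\ge1}V(v)>0$. In both cases \eqref{eq:h} follows from \eqref{B}.

\emph{Step 2: the time needed to descend.} Let $\Phi(v)=\E(\sigma_v\wedge J_y)$.
This function is bounded, non-decreasing and subadditive. Let $v\in[h,y]$ and
consider the exit from $[-v,v]$. After an exit at the top with a jump of at most
$2v$, a descent by $4v$ takes $X$ below $-v$. After an exit by a jump
$z\in(2v,y]$, a descent by $2z$ does so. In all other cases
$\sigma_v\wedge J_y\le\rho_v$. By \eqref{eq:exitjump},
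\[
\Phi(v)\le R(v)+4\eps\Phi(v)+2R(v)\int_{(h,y]}\Phi\,d\Pi .
\]
So the finite number $C^*=\sup_{[h,y]}\Phi/R$ satisfies $C^*\le1+6\eps C^*$, and
\begin{equation}\label{eq:Phi}
\Phi(v)\le2R(v)\quad\text{for }h\le v\le y.
\end{equation}

Put $r(u,v)=\P\{M_{\sigma_v\wedge J_y}>u\}$ and $\gamma^*(y)=\sup_{[1,y]}\gamma$,
which is finite. For $u\ge1$ and $u+v\le y$, Theorem \ref{th:ineq} and Fubini's
theorem give
\begin{equation}\label{eq:r}
r(u,v)\le\gamma^*(y)\,\E\int_0^{\sigma_v\wedge J_y}\oP(u+I_t)dt
\le\gamma^*(y)\int_{(u,\infty)}\Phi\bigl((z'-u)\wedge v\bigr)\Pi(dz').
\end{equation}

\emph{Step 3: passage without a big jump.} Let $t_0=0$, let $t_{j+1}$ be the
first time after $t_j$ at which $|X_t-X_{t_j}|>h$, and put $U_j=X_{t_j}$. Suppose
that $\eta_y<J_y$, and let $t_n\le\eta_y<t_{n+1}$. Since $X$ stays within $h$ of
$U_i$ on $[t_i,t_{i+1})$, we have $U_n-\min_{i\le n}U_i>y-2h$. Let $j<n$ be the
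last index at which this minimum is attained.

Then $t_j<\eta_y$, and step $j+1$ is an exit at the top, with a jump of at most
$y$. Its size is at most $w$, where $w=3h$ if the jump is at most $2h$, and
$w=z+h$ if the jump is $z>2h$. Between $t_{j+1}$ and $t_n$ the process gains more
than $y-2h-w$. During this time it does not descend by more than $w+h$ below
$U_{j+1}$, and it makes no jump larger than $y$. Summing over $j$,
\begin{multline*}
\P\{\eta_y<J_y\}\le\sum_{j\ge0}\P\{t_j<\eta_y\}
\Bigl[\eps\,r(y-5h,4h)\\
+R(h)\int_{(2h,y]}r(y-3h-z,z+2h)\Pi(dz)\Bigr].
\end{multline*}
The quantity $R(h)\sum_j\P\{t_j<\eta_y\}$ is the mean of the first $t_j$ that is
at least $\eta_y$. It is therefore at most $L(y)+R(2h)$. Also
$R(2h)\le R(y/2)\le L(y)$, because $W\le y$ before $\rho_{y/2}$. By the equality
case of \eqref{eq:bad},
\begin{equation}\label{eq:key}
(\gamma(y)-1)\oP(y)\le\frac{2\eps}{R(h)}\,r(y-5h,4h)
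+2\int_{(2h,y]}r(y-3h-z,z+2h)\Pi(dz).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:r} and \eqref{eq:Phi}, and since
$\Phi(4h)\le4\Phi(h)$, the first term on the right of \eqref{eq:key} is at most
$16\eps\gamma^*(y)\oP(y-5h)$.

Put $y'=y-4h$. By \eqref{eq:h}, the values $z>y'$ contribute $o(\oP(y))$ to the
integral in \eqref{eq:key}. For $z\in(2h,y']$, apply \eqref{eq:r} with
$u=y'-z+h\ge h$ and $v=z+2h$. If $z'>y'$, we use $\Phi(v)\le2\Phi(z)\le4R(z)$. If
$u<z'\le y'$, we use $\Phi(z'-u)\le2R(z+z'-y')$, which holds because
$z+z'-y'=z'-u+h\in(h,y]$. So these values of $z$ contribute at most
$\gamma^*(y)(4\eps\oP(y')+2Q)$ to the integral, where
\[
Q=\iint_{z,z'\in(h,y'],\ z+z'>y'+1}R(z+z'-y')\,\Pi(dz)\Pi(dz').
\]
By symmetry, $Q$ is at most twice the integral over $z>y'/2$. For fixed $z$, the
integral over $z'$ is at most $\int_{(h,y]}R\,d\Pi\le1$. As $R\asymp V$, it is
therefore at most a constant multiple of $\psi_{y'}(y'-z)$. Since $y'\ge y/2$,
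condition \eqref{B} at the level $y'$ gives $Q=o(\oP(y'))$.

By \eqref{eq:h}, $\oP(y-5h)\sim\oP(y')\sim\oP(y)$. Collecting the bounds,
\[
\gamma(y)\le1+o(1)+(24\eps+o(1))\gamma^*(y).
\]
In particular $\gamma(y)\le2+\gamma^*(y)/2$ for all $y$ beyond some $y_0$. Hence
$\gamma^*(y)\le\max(\gamma^*(y_0),4)$, so $\gamma$ is bounded on $[1,\infty)$. It
follows that $\limsup\gamma\le1+24\eps\sup_{[1,\infty)}\gamma$. Since $\eps$ is
arbitrary and $\gamma\ge1$, the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{th:neg} and \ref{th:rw} for negative drift
and random walks}\label{sec:neg}

Put $\Psi(v)=\E\sigma_v$, a non-decreasing subadditive function. We use the
classical fact that $\Psi$ is finite if and only if $X_t\to-\infty$ a.s.; see
\cite[Section VI.3]{B}. By \eqref{eq:exitjump},
$\Psi(1)\ge R(1)\int_{(2,\infty)}\Psi\,d\Pi$. So, if $X_t\to-\infty$,
\[
\eps(x):=\int_{(x,\infty)}\Psi\,d\Pi\to0 .
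\]

\begin{Lemma}\label{l:after}
If $X_t\to-\infty$ a.s., then every boundary above $x$ satisfies
\[
\E\int_\theta^\infty\oP(D_t)dt\le3\eps(x)\P\{\theta<\infty\}.
\]
\end{Lemma}

\begin{proof}
Let $\theta\le t<\infty$ and $D_t<z$. Then $z>D_{\theta-}$. Since
$X_{\theta-}\le g_{\theta-}$, we also have $X_\theta-X_s<z+\Delta X_\theta$ for
all $s\in[\theta,t]$. By Fubini's theorem and the strong Markov property,
\begin{align*}
\E\Bigl\{\int_\theta^\infty\oP(D_t)dt\Bigm|\mathcal F_\theta\Bigr\}
&\le\int_{(D_{\theta-},\infty)}\Psi\bigl(z+(\Delta X_\theta)^+\bigr)\Pi(dz)\\
&\le2\eps(x)+\oP(D_{\theta-})\Psi(\Delta X_\theta)\I\{\Delta X_\theta>D_{\theta-}\}
\end{align*}
on $\{\theta<\infty\}$. By compensation, the mean of the last term is at most
$\eps(x)\E\int_0^\theta\oP(D_t)dt$. Now use the lower bound in \eqref{eq:main}.
\end{proof}

The next lemma is proved in the Appendix.

\begin{Lemma}\label{l:compare}
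Let $X$ be a L\'evy process with $\E X_1=-m\in(-\infty,0)$, and let $\oH$ be a
non-increasing long-tailed function that is integrable at infinity. Then,
uniformly for all boundaries above $x$,
\[
\E\int_0^\infty\oH(D_t)dt\sim\E\int_0^\infty\oH(g_t+mt)dt .
\]
The same holds for a random walk, with sums in place of integrals.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:neg}]
(i) Suppose that $X_t\to-\infty$. Then $\kappa(u,Ku)\le\P\{M_\infty\ge u\}\to0$,
so \eqref{A} holds and $V\asymp R\le\Psi$. The integral in the definition of
$\psi_y$ is therefore bounded, uniformly in $u$ and $y$, and the minimum with $1$
can be dropped from \eqref{B}. By symmetry in $z$ and $z'$, \eqref{B} is then
equivalent to \eqref{B'}. Theorem \ref{th:crit} and Lemma \ref{l:after} now give
both asymptotic relations.

Conversely, suppose that the first relation holds. Taking $\tau=\infty$ shows
that $\oP(x+1)\Psi(1)<\infty$ for large $x$, so $X_t\to-\infty$. The relation
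also implies (b), hence \eqref{B} and \eqref{B'}.

(ii) Here $X_t\to-\infty$ and $V(v)\sim v/m$. So (a)--(d) are equivalent to
\eqref{B'} with $V(v)$ replaced by $v$. Call the resulting integral $Q_1(y)$, and
put
\[
Q(y)=\iint_{(1,y]^2}(z+z'-y)^+\,\Pi(dz)\Pi(dz').
\]
With $f(u)=\oP(u\vee1)$, Fubini's theorem gives
\begin{align*}
Q(y)&=\int_0^y(f(u)-f(y))(f(y-u)-f(y))du\\
&=\int_0^yf(u)f(y-u)du-2f(y)\int_0^\infty f(u)du+o(f(y)).
\end{align*}
Thus $\Pi\in\mathcal S^*$ if and only if $Q=o(\oP)$. Moreover,
\[
Q_1(y)\le Q(y)\le Q_1(y-1)+2\,\Pi(y-1,y]\int_{(1,\infty)}z\,\Pi(dz).
\]
Condition \eqref{B} implies that $\Pi$ is long-tailed, by \eqref{eq:h}. So
\eqref{B'} is equivalent to $\Pi\in\mathcal S^*$. In that case, part (i) and
Lemma \ref{l:compare} give the formula for boundaries, and \eqref{eq:levy} is a
special case of it. Conversely, \eqref{eq:levy} implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rw}]
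Let $K_t$ be an independent Poisson process of rate one. Consider the compound
Poisson process $S_{K_t}$ and the boundary $g_{K_t}$. The crossing event and the
function $L$ are the same as for the walk. The holding times have mean one and
are independent of the walk, so the mean of a time integral of a function of
$D_t$ equals the mean of the corresponding sum. The extremal times in
\eqref{eq:sup} are exit times of the walk. Hence Theorems \ref{th:ineq},
\ref{th:crit} and \ref{th:neg}(i) carry over, as does the equivalence with
$\mathcal S^*$. For the rest of Theorem \ref{th:neg}(ii), use the discrete form
of Lemma \ref{l:compare}, and note that
$\sum_{n<\tau}\oF(x+mn)\sim m^{-1}\int_x^{x+m\tau}\oF(y)dy$ uniformly when $F$ is
long-tailed.
\end{proof}

\section{Application to compound renewal processes: proof of Theorem
\ref{th:crp}}\label{sec:crp}

Random boundaries let us handle a walk whose steps may peak above their end
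points.

\begin{Proposition}\label{p:peak}
Let $(\xi_n,\chi_n)$ be i.i.d.\ pairs adapted to a filtration $(\mathcal G_n)$,
the $n$th pair being independent of $\mathcal G_{n-1}$. Suppose that
$\xi_1\le\chi_1$, that $\E\xi_1=-a\in(-\infty,0)$, and that the law $H$ of
$\chi_1$ is in $\mathcal S^*$. Then, uniformly for all adapted non-decreasing
sequences $g_n\ge x$,
\[
\P\{S_n+\chi_{n+1}>g_n\text{ for some }n\ge0\}\sim\E\sum_{n\ge0}\oH(g_n+an).
\]
\end{Proposition}

\begin{proof}
Choose $K$ so large that $\xi'_n=\max(\xi_n,\chi_n-K)$ has negative mean, and let
$S'$ be the walk with these increments. Since $\chi_n-K\le\xi_n'\le\chi_n$, their
tail is equivalent to $\oH$. The sequence $g'_n=g_n+S'_n-S_n$ is a boundary, and
\[
\{S'_{n+1}>g'_n\}\subseteq\{S_n+\chi_{n+1}>g_n\}\subseteq\{S'_{n+1}>g'_n-K\}.
\]
Also $\max_{k\le n}(g'_k-S'_k)=\max_{k\le n}(g_k-S_k)=D_n$. By Theorem
\ref{th:rw} for $S'$, the probability is equivalent to $\E\sum_n\oH(D_n)$. Now
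apply Lemma \ref{l:compare} to $S$.
\end{proof}

Part (iii) of Theorem \ref{th:crp} follows by taking $\xi_n=cA_n+Y_n$ and
$\chi_n=cA_n+Y_n^+$, with $g_n=x$ for $n<\nu$ and $g_n=\infty$ otherwise.

\begin{proof}[Proof of (ii) and of sufficiency in (i)]
Let $\tau$ be jump-blind, and use the filtration $(\mathcal G_n)$ of Lemma
\ref{l:times}(ii). Put $\xi_n=Y_n+cA_{n+1}$, so that $X_{T_{n+1}-}=cT_1+S_n$. All
boundaries below are set to $\infty$ for $n\ge N_\tau$. Let
$\Sigma(y)=\sum_{0\le n<N_\tau}\oF(y+an)$. For each fixed $K$, we have
$\E\Sigma(x+K)\sim G_\tau(x)$ uniformly in $\tau$.

Fix $\eps\in(0,1)$. We shall find $t_0$ with $\P\{T_1\le t_0\}\ge1/2$, and
functions $e_x\ge0$, such that for all large $x$ and all $\tau$,
\begin{gather}
\E\{e_x(T_1);\,T_1>t_0\}\le\eps\oF(x),\label{eq:e1}\\
|\P\{M_\tau>x\}-G_\tau(x)|\le2\eps G_\tau(x)
+\E\{e_x(T_1);\,T_1>t_0,\ \tau>t_0\}.\label{eq:e2}
\end{gather}
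These bounds prove (ii). Now let $\tau$ be non-anticipating. If
$\P\{T_1>t_0\}=0$, the last term of \eqref{eq:e2} vanishes. Otherwise, by Lemma
\ref{l:times}(iii), it is at most $p\eps\oF(x)$, whereas
\[
G_\tau(x)\ge\oF(x+a)\P\{\tau\ge T_1\}\ge p\oF(x+a)/2 .
\]
So they also prove sufficiency in (i).

\emph{The case $c\le0$.} The level $x$ can be exceeded only at a jump.
Proposition \ref{p:peak} with $\chi_n=Y_n$ and $g_n=x+|c|T_1$ gives
$\P\{M_\tau>x\}\sim\E\Sigma(x+|c|T_1)$. On $\{T_1\le t_0\}$, this sum lies between
$\Sigma(x+|c|t_0)$ and $\Sigma(x)$. In general,
\[
0\le\Sigma(x)-\Sigma(x+|c|T_1)\le(1+|c|T_1/a)\,\oF(x)\,\I\{\tau\ge T_1\}.
\]
So \eqref{eq:e1} and \eqref{eq:e2} hold with $e_x(t)=(1+|c|t/a)\oF(x)$ and $t_0$
large.

\emph{The case $c>0$.} For the lower bound, let $S'$ be the walk with increments
$Y_n+c(A_{n+1}\wedge K)$ and mean $-a_K\le-a$. Then $X_{T_n}\ge S'_n-cK$, and
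Theorem \ref{th:rw} gives $\P\{M_\tau>x\}\ge(a/a_K+o(1))G_\tau(x)$. Here
$a_K\to a$ as $K\to\infty$.

For the upper bound, note that $M_\tau\le cT_1+\max_{n\le N_\tau}S_n$. By
\eqref{eq:crpcond}, $\P\{\xi_1>x\}\sim\oF(x)$. So by Theorem \ref{th:rw} there is
$x_0>0$ such that, for $x>x_0+ct_0$,
\[
\P\{M_\tau>x\}\le(1+\eps)\E\{\Sigma(x-cT_1);\,cT_1\le x-x_0\}
+\P\{cT_1>x-x_0,\ \tau>t_0\}.
\]
On $\{T_1\le t_0\}$ we have $\Sigma(x-cT_1)\le\Sigma(x-ct_0)$. In general,
telescoping gives
\[
\Sigma(x-cT_1)-\Sigma(x)\le\I\{\tau\ge T_1\}\sum_{1\le j\le\lceil cT_1/a\rceil}\oF(x-ja).
\]
Thus \eqref{eq:e2} holds with
\[
e_x(t)=\I\{ct>x-x_0\}+2\,\I\{ct\le x\}\sum_{1\le j\le\lceil ct/a\rceil}\oF(x-ja).
\]
Put $\delta=\sup_{u\ge ct_0}\P\{cT_1>u\}/\oF(u)$. Then
\[
\E\{e_x(T_1);\,T_1>t_0\}\le o(\oF(x))
+2\delta\sum_{1\le j\le x/a+1}\oF(x-ja)\oF((j-1)a).
\]
The last sum is $O(\oF(x))$ because $F\in\mathcal S^*$, and $\delta\to0$ as
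$t_0\to\infty$. This proves \eqref{eq:e1}.
\end{proof}

\begin{proof}[Proof of necessity in (i)]
Now put $\xi_n=cA_n+Y_n$, so that $S_n=X_{T_n}$. Fix $K\ge0$. Compare $\tau=T_1$
with the time $\tau'$ that equals $T_2$ if $\xi_1>K$ and $T_1$ otherwise. We have
\begin{align*}
\P\{M_{\tau'}>x\}-\P\{M_\tau>x\}&\ge\P\{\xi_1>K,\ M_{T_1}\le x\}\,\P\{\xi_1>x-K\},\\
G_{\tau'}(x)-G_\tau(x)&\le\P\{\xi_1>K\}\,\oF(x).
\end{align*}
Since $G_{\tau'}\le2\oF$, the assumed asymptotics give
$\P\{\xi_1>x-K\}\le(1+o(1))\oF(x)$. On the other hand,
$\P\{\xi_1>x-K\}\ge\P\{cT_1\ge1-K\}\oF(x-1)$. Letting $K\to\infty$ shows that $F$
is long-tailed. Hence $\liminf\P\{\xi_1>x\}/\oF(x)\ge1$, and together with the
case $K=0$ this gives $\P\{\xi_1>x\}\sim\oF(x)$.

For exit times $\nu$ of the walk $S$, we have, uniformly,
\[
\P\Bigl\{\max_{n\le\nu}S_n>x\Bigr\}\le\P\{M_{T_\nu}>x\}\le(1+o(1))\oF(x)\E\nu .
\]
By \eqref{eq:sup}, the walk satisfies (c). By Theorem \ref{th:rw}, the law of
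$\xi_1$ is in $\mathcal S^*$, and hence so is $F$. Finally, if $c>0$, then
\[
\oF(x)+\P\{Y_1\le x\}\P\{cT_1>x\}\le\P\{M_{T_1}>x\}\le(1+o(1))\oF(x),
\]
which gives the second condition in \eqref{eq:crpcond}. For $c\le0$ that
condition is trivial.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:times}]
(i) Let $\tau$ be non-anticipating. The events $\{\tau\le s\}$, $s\le t$, are
nested. By the $\pi$--$\lambda$ theorem, every event in the $\sigma$-algebra they
generate has a conditional probability, given $X$, that depends only on
$(X_s)_{s\le t}$. So this $\sigma$-algebra and $(X_s)_{s\le t}$ are jointly
independent of the later increments. The usual augmentation of the resulting
filtration is admissible. The converse follows from the independence of
$\mathcal F_t$ and the later increments.

(ii) Apply the same argument to the nested events $\{\tau<T_k\}$, $k\le n+1$.

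(iii) Let $q_t=\P\{\tau\le t\mid X\}$. Then $\P\{\tau<T_n\mid X\}$ is the supremum
of $q_t\I\{t<T_n\}$ over rational $t$, and so it depends only on the path before
$T_n$. On $\{T_1>t\}$, the variable $q_t$ equals a constant $k(t)$, and $k$ is
non-decreasing on $[0,t_0]$. Take $p=1-k(t_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exit}]
By Markov's inequality, there is a side through which $X$ leaves $[-u,u]$ by time
$2R(u)$ with probability at least $1/4$. Five such exits in succession take $X$
out of $[-2u,2u]$ from any starting point. Hence $R(2u)\le10\cdot4^5R(u)$.

Let $v\ge\max(1,2u)$. Then $X^{(v)}=X$ before $\rho_u$, and by Wald's identity
$\E X^{(v)}_{\rho_u}=\mu(v)R(u)$. Take $u=v/2$. Since
$|X^{(v)}_{\rho_u}|\le3v/2$ and $R(v/2)\oP(v)\le1$, we get
\begin{equation}\label{eq:RV}
R(v/2)\le\tfrac52V(v).
\end{equation}

\emph{Proof that \eqref{K} implies \eqref{A} and $V\asymp R$.} The value
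$X^{(v)}_{\rho_u}$ is at most $-u$ on an exit at the bottom. It is at most $u$ on
an exit by a jump larger than $v$, and at most $u+v$ otherwise. By
\eqref{eq:exitjump},
\[
R(u)\bigl(2u\oP(v)-\mu(v)\bigr)\ge u-2v\kappa(u,v).
\]
For $v=Ku$ and large $u$, the right-hand side is at least $u/2$. Hence
$\mu(v)\le2v\oP(v)/K$ for large $v$, and $K$ is arbitrary. The case $K=2$ gives
$V(v)\le4R(v/2)$ for large $v$. Together with \eqref{eq:RV} and $V\le1/\oP$, this
proves $V\asymp R$. Finally, for large $v$,
\[
V(v)\Pi(v,2v]\le4R(v/2)\Pi(v,2v]\le4\kappa(v/2,2v)\to0 .
\]

\emph{Proof that \eqref{A} implies \eqref{K}.} Put $\beta(v)=v\oP(v)-\mu(v)$. By
\eqref{A}, $\beta(v)\sim v/V(v)$ and $v\Pi(v,2v]=o(\beta(v))$. From the formula
for $\mu$, for large $v$,
\[
\beta(2v)\ge\beta(v)-3v\Pi(v,2v]+v\Pi(-\infty,-2v)
\ge\tfrac34\beta(v)+v\Pi(-\infty,-2v).
\]
So, for large $v$, we have $v\Pi(-\infty,-v)\le2\beta(v)$, and the function
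$v\beta(v)$ grows by a factor of at least $3/2$ when $v$ doubles. The variance
$s^2(v)$ of $X^{(v)}_1$ satisfies
\[
s^2(2v)-s^2(v)\le4v^2\Pi(v,2v]+3v^2\Pi(-\infty,-v)\le7v\beta(v).
\]
Induction over dyadic intervals gives $s^2(v)\le C_1v\beta(v)$ for large $v$.

We now use Kingman's inequality \cite{Ki}: the supremum of a random walk with mean
$-\beta<0$ and variance $s^2$ has mean at most $s^2/(2\beta)$. It extends to L\'evy
processes through dyadic skeletons. Applied to $X^{(w)}_t-w\oP(w)t$, it gives
\[
\E\sup_{t\le\rho_u}X^{(w)}_t\le C_1w/2+w\oP(w)R(u).
\]
Take $w=\delta u$ with $\delta\in(0,1)$ fixed. By \eqref{A}, \eqref{eq:RV} and the
doubling property, $R(u)\Pi(w,Ku]\to0$. In particular $\oP(w)R(u)\le1+o(1)$. If
there is no jump larger than $w$ up to time $\rho_u$, then $X\le X^{(w)}$ on
$[0,\rho_u]$. Hence
\[
\kappa(u,Ku)\le R(u)\Pi(w,Ku]+\P\Bigl\{\sup_{t\le\rho_u}X^{(w)}_t\ge u\Bigr\}
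\le(C_1/2+1)\delta+o(1).
\]
Letting $\delta\downarrow0$ proves \eqref{K}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:compare}]
Let $Z$ be a L\'evy process for the given filtration, with finite mean
$-\lambda<0$, Gaussian variance $s_0^2$ and L\'evy measure $\Pi_Z$. Put
$W^Z_t=Z_t-\inf_{s\le t}Z_s$. Take $f\in C^2$ with $f=0$ on $(-\infty,0]$, $f'=1$
on $[h,\infty)$ and $0\le f''\le2/h$. The generator $\mathcal A$ of $Z$ satisfies
\[
\mathcal Af(w)\le-\lambda\I\{w\ge h\}+\delta_h,\qquad
\delta_h=\frac{s_0^2}h+\int\min(z^2/h,|z|)\Pi_Z(dz),
\]
and $\delta_h\to0$ as $h\to\infty$. Since $f$ and $f'$ vanish on $(-\infty,0]$,
reflection contributes nothing to It\^o's formula. So
$f(W^Z_t)-\int_0^t\mathcal Af(W_s^Z)ds$ is a local martingale. As $f\ge0$, every
bounded stopping time $\tau$ satisfies
\[
\lambda\,\E\int_0^\tau\I\{W^Z_t\ge h\}dt\le\delta_h\E\tau .
\]
For a walk, the same follows from
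\[
\E f((w+Z_1)^+)-f(w)\le-\lambda\I\{w\ge h\}+\E\min(Z_1^2/h,|Z_1|).
\]

Fix $\eps\in(0,m\wedge1)$. Apply this bound to the three processes
$X_t+(m-\eps)t$, $-X_t-(m+\eps)t$ and $X_t$. Let $\mathcal B$ be the set of times
at which all three reflected processes are below $h$. For $h$ large enough,
\[
\E\int_0^\infty w_t\I\{t\in\mathcal B\}dt\ge(1-\eps)\E\int_0^\infty w_tdt
\]
for $w_t=\I\{t<\tau\}$. By monotone convergence and integration over level sets,
this extends to every non-negative non-increasing adapted process $w$. Since
$g_t-X_t\le D_t\le g_t-X_t+W_t$, for $t\in\mathcal B$ we have
\[
g_t+(m-\eps)t-h\le D_t\le g_t+(m+\eps)t+2h .
\]
Put $\Gamma(k)=\E\int_0^\infty\oH(g_t+kt)dt$. Take $w_t=\oH(g_t+(m+\eps)t)$ and
then $w_t=\oH(D_t)$. Since $\oH$ is long-tailed, we obtain, uniformly in $g$,
\[
(1-\eps-o(1))\Gamma(m+\eps)\le\E\int_0^\infty\oH(D_t)dt
\le\frac{1+o(1)}{1-\eps}\,\Gamma(m-\eps).
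\]
As in \cite[Lemma 2]{FPZ}, the function
$k\Gamma(k)=\E\int_0^\infty\oH(g_{s/k}+s)ds$ is non-decreasing in $k$. Hence
$\Gamma(m+\eps)\ge\frac m{m+\eps}\Gamma(m)$ and
$\Gamma(m-\eps)\le\frac m{m-\eps}\Gamma(m)$. Letting $\eps\downarrow0$ completes
the proof. For a walk, use in the last step the uniform equivalence
$\sum_n\oH(g_n+kn)\sim\int_0^\infty\oH(g_{\lfloor t\rfloor}+kt)dt$.
\end{proof}

\end{document}
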